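\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\title[Harnack inequality on propagation sets]{Harnack inequality on propagation sets: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL=\dv(A\nabla)+b\cdot\nabla$ have smooth coefficients and $A\ge0$ in an open set $\Omega\subseteq\R^n$. Let $K$ be a compact set interior to the closure of the propagation set of $x_0$. We show that the non-negative solutions of $\LL u=0$ satisfy
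$$\sup_K u\le C\,u(x_0)$$
under the sole assumption that $\LL$ is hypoelliptic near $K$. If $A$ and $b$ have no common zero, we characterize the operators having a non-trivial inequality of this kind at every point of every open set: they are those whose non-negative distributional solutions are locally bounded. We construct such an operator which is not hypoelliptic. We also show that the range of $K$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the operators
\begin{equation}\label{op}
\LL u:=\sum_{i,j=1}^n\partial_{x_i}\big(a_{ij}\partial_{x_j}u\big)+\sum_{i=1}^n b_i\partial_{x_i}u+cu
\end{equation}
on an arbitrary open set $\Omega\subseteq\R^n$. The coefficients are real and in $C^\infty(\Omega)$, and $A=(a_{ij})$ is symmetric and non-negative. By a \emph{solution} we mean a continuous function satisfying $\LL u=0$ in the sense of distributions. As usual, $\LL$ is \emph{hypoelliptic} in an open set $W$ if a distribution $u$ is smooth on every open subset of $W$ on which $\LL u$ is smooth. We call $y\in\Omega$ a \emph{trap} if $A(y)=0$ and $b(y)=0$. Since $A\ge0$, the first derivatives of $A$ vanish wherever $A$ does, so that $\LL u(y)=c(y)u(y)$ at a trap.

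Our first result is the following Harnack inequality.

\begin{theorem}\label{main}
Let $c=0$, let $x_0\in\Omega$, and let $K$ be a compact subset of the interior of $\overline{\PP(x_0,\Omega)}$. If $\LL$ is hypoelliptic in a neighborhood of $K$, then for every multi-index $\alpha$ there is $C=C(x_0,K,\alpha,\Omega,\LL)$ such that
$$\sup_K|\partial^\alpha u|\le C\,u(x_0)$$
for all non-negative solutions $u$ in $\Omega$. The same is true for arbitrary $c$ if $K$ contains no traps.
\end{theorem}

Here the closure is taken in $\Omega$, and $\PP$ is defined by means of the vector fields
$$X_j:=\sum_{i=1}^n a_{ji}\partial_{x_i}\quad(j=1,\dots,n),\qquad Y:=\sum_{i=1}^n b_i\partial_{x_i}.$$
A \emph{propagation path} is an absolutely continuous curve with $\gamma'=\sum_j\lambda_jX_j(\gamma)+\mu Y(\gamma)$ a.e., the controls $\lambda_j$ and $\mu\ge0$ being piecewise constant. For an open set $U\ni x_0$, the \emph{propagation set} $\PP(x_0,U)$ consists of the end points of the propagation paths that start at $x_0$ and lie in $U$.

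Kogoj and Polidoro \cite[Theorem 1]{KP} proved this inequality for $\alpha=0$, $c=0$, bounded $\Omega$ and coefficients in $C^\infty(\overline\Omega)$. They assume that $\inf_\Omega a_{11}>0$, and that $\LL^*$ and all the operators $\LL-\beta$, $\beta\ge0$, are hypoelliptic in the whole of $\Omega$. In \cite[Corollary 2]{KP} the condition on $a_{11}$ is traded for the same hypoellipticity assumptions on $\partial_{x_{n+1}}^2+\LL$. Theorem \ref{main} keeps only the hypoellipticity of $\LL$ itself, and only near $K$. The exclusion of traps when $c\ne0$ cannot be avoided (Theorem \ref{ex2}).

For operators without drift we obtain an inequality of elliptic type. Battaglia, Biagi and Bonfiglioli \cite{BBB} proved it for symmetric operators, under the further hypothesis that $\LL-\eps$ is hypoelliptic for some $\eps>0$.

\begin{corollary}\label{cor}
Let $\Omega$ be connected and $\LL$ hypoelliptic in $\Omega$. Assume that $A$ never vanishes and that $Y$ is a combination of $X_1,\dots,X_n$ with smooth coefficients. Then for every compact $K\subset\Omega$ there is $C$ such that $\sup_Ku\le C\inf_Ku$ for all non-negative solutions in $\Omega$.
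\end{corollary}

One may ask whether the hypoellipticity of $\LL$ is necessary. It is not, and the next result gives the exact condition.

\begin{theorem}\label{char}
If $\LL$ has no traps in $\Omega$, the following properties are equivalent. Each of them is required for every open set $U\subseteq\Omega$.
\begin{itemize}
\item[(B)] Every non-negative distribution $u$ with $\LL u=0$ in $U$ is in $L^\infty_{\rm loc}(U)$.
\item[(C)] Every non-negative distribution $u$ with $\LL u=0$ in $U$ is in $C(U)$.
\item[(D)] If the supremum of an increasing sequence of solutions in $U$ is finite on a dense set, then it is a solution (Doob convergence axiom).
\item[(H)] For every $x_0\in U$ the set $\PP(x_0,U)$ has interior points, and for every compact $K\subset U$ interior to $\overline{\PP(x_0,U)}$ there is $C$ such that $\sup_Ku\le Cu(x_0)$ for all non-negative solutions in $U$.
\end{itemize}
\end{theorem}

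In Theorem \ref{ex1} we construct an operator, with $c=0$ and $a_{11}=1/2$, that has these properties and admits positive solutions which are not smooth.

Our last result says that, in the setting of \cite{KP} and for reasonable domains, the interior of $\overline{\PP}$ is the largest open set in which the Harnack inequality holds. We call $\partial U$ \emph{piecewise $C^1$} if $\mathcal H^{n-1}$-almost every point of $\partial U$ has a neighborhood in which $U$ is one side of a $C^1$ hypersurface.

\begin{theorem}\label{opt}
Let $c=0$ and $a_{11}>0$ in $\Omega$. Let $U\Subset\Omega$ be an open set with piecewise $C^1$ boundary in which {\rm(B)} holds, and let $x_0\in U$. For every non-empty open set $O\subseteq U\setminus\overline{\PP(x_0,U)}$ there is a bounded non-negative solution $u$ in $U$ with $u(x_0)=0$ and $u\not\equiv0$ in $O$.
\end{theorem}

Harnack inequalities for degenerate operators go back to Bony \cite{Bo}. On propagation sets they were obtained before \cite{KP} for evolution operators on Lie groups (see \cite{CMP}), and afterwards for Kolmogorov operators with rough coefficients \cite{AEP}. A probabilistic extension of Bony's inequality for H\"ormander operators is in \cite{FH}.

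Like Bony, we bound $u(x_0)$ from below by the integral of $u$ against a resolvent measure. Under our hypotheses this measure is not known to have a density. However, (B) excludes invariant submanifolds away from the traps, and this forces H\"ormander's rank condition on a dense open set. For hypoelliptic operators the latter fact is in \cite{Ho1,Am2}. An argument of Krener \cite{Kr} then lets us carry a lower bound for the measure from that set to $K$. The combination of controllability with a rank condition on a small set is familiar in ergodic theory \cite{AK}. Traps need a different argument: we prove that they are isolated if $\LL$ is hypoelliptic and $c=0$. We do not know whether they can occur at all in that case. As in \cite{KP}, our constants are not explicit.

Section 2 collects the classical tools. In Section 3 we study invariant submanifolds and traps. Section 4 contains a weak Harnack inequality and the proofs of the results stated above. The two counterexamples are in Section 5.

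\section{Some recalls on semigroups and maximum principles}

\subsection{Semigroups and Green operators}
Let $0\le\psi\in C_0^\infty(\Omega)$. We always denote by $\zeta$ a cut-off function, $0\le\zeta\le1$, equal to $1$ near $\supp\psi$. Identifying the opposite faces of a large cube around $\supp\zeta$, we get a flat torus $\T$. On it we consider the operators
$$\MM=\psi\LL-V,\qquad V\in C^\infty(\T).$$
Note that $\MM(\zeta u)=\psi\LL u-V\zeta u$. The next result is due to Ole\u{\i}nik; see \cite[Section 3.2]{SV}.

\begin{known}\label{ole}
Let $\MM$ be a second order operator on $\T$ with smooth real coefficients and non-negative characteristic form. For $f\in C^\infty(\T)$ the problem $\partial_tv=\MM v$, $v(0)=f$, has a unique smooth solution $v(t)=T_tf=e^{t\MM}f$, $t\ge0$. It satisfies $\|T_tf\|_{C^k}\le C_ke^{C_kt}\|f\|_{C^k}$ for all $k$, and it is non-negative if $f$ is.
\end{known}

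Differentiating $\int T_sf\cdot e^{(t-s)\MM^*}g$ in $s$, we see that $T_t^*:=e^{t\MM^*}$ is the transpose of $T_t$. Hence $T_t$ extends to a positive operator on distributions. It is bounded on $C(\T)$, $L^1$, $L^\infty$ and on measures, and $\partial_tT_t\mu=T_t\MM\mu=\MM T_t\mu$. In particular, for $\kappa\in\R$,
\begin{equation}\label{comp}
\MM\mu\le\kappa\mu\quad\Longrightarrow\quad T_t\mu\le e^{\kappa t}\mu .
\end{equation}
Moreover, for smooth $f\ge0$,
\begin{equation}\label{pot}
u=\int_0^\infty T_tf\,dt\ \text{ is bounded}\quad\Longrightarrow\quad\MM u=-f,
\end{equation}
as one sees by differentiating $T_tu=u-\int_0^tT_sf\,ds$ at $t=0$.

Suppose that there are smooth functions $g,g^*>0$ on $\T$ with
\begin{equation}\label{barr}
\MM g\le-g,\qquad \MM^*g^*\le-g^*.
\end{equation}
By \eqref{comp}, the \emph{Green operators} $R=\int_0^\infty T_t\,dt$ and $R^*=\int_0^\infty T_t^*\,dt$ are then positive and bounded on $C(\T)$, on $L^1$ and on measures. For a measure $\mu$ we have $-\MM R\mu=\mu$, and also $-R\MM\mu=\mu$ if $\MM\mu$ is a measure. The same holds for $R^*$ and $\MM^*$. To define $R$ on $C(\T)$ only $g$ is needed.

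\subsection{Propagation of minima}
We use Amano's maximum principle \cite{Am1} (see also \cite[Chapter 7]{Ta}) in the following form.

\begin{known}\label{amano}
Let $w\in C^2(U)$ satisfy $w\ge0$ and $\LL w\le0$ in an open set $U$. If $w(x)=0$, then $w=0$ on $\PP(x,U)$.
\end{known}

No condition on $c$ is needed, since one can apply the case $c=0$ to the function $e^sw$ and the operator $(\LL-c)+c\,\partial_s$ in $U\times\R$.

For large constants $\lambda$, the operator $\psi\LL-\lambda$ satisfies \eqref{barr} with $g=g^*=1$. We denote its Green operators by $R_\lambda$ and $R_\lambda^*$.

\begin{lemma}\label{pos}
Let $U=\{\psi>0\}$, let $\lambda$ be large, $0\le f\in C^\infty(\T)$ and $z\in\PP(x,U)$. If $f(z)>0$, then $R_\lambda f(x)>0$. If $f(x)>0$, then $R_\lambda^*f(z)>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{ole}, $w=R_\lambda f$ is $C^2$ for large $\lambda$, and $(\LL-\lambda/\psi)w=-f/\psi$ in $U$. If $w(x)=0$, then $w(z)=0$ by Theorem \ref{amano}. At this minimum point the left hand side is non-negative, so $f(z)=0$. For the second statement take $w=\psi R_\lambda^*f$, which solves $(\LL^*-\lambda/\psi)w=-f$. The drift of $\LL^*$ is $-Y$, so its propagation paths are those of $\LL$ run backwards.
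\end{proof}

\subsection{Interior estimates}
Let $K$ be a compact subset of an open set $U$. If $\LL$ is hypoelliptic in $U$, the closed graph theorem gives
\begin{equation}\label{est}
\sup_K|\partial^\alpha u|\le C\|u\|_{L^1(U)}\qquad\text{for all solutions $u$ in $U$.}
\end{equation}
If we only assume (B), or (D), we still have
\begin{equation}\label{est0}
\sup_Ku\le C\|u\|_{L^1(U)}\qquad\text{for all solutions $u\ge0$ in $U$.}
\end{equation}
Otherwise there would be solutions $u_k\ge0$ with $\|u_k\|_{L^1(U)}\le1$ and $\sup_Ku_k\ge4^k$. The series $\sum2^{-k}u_k$ would converge a.e. and in $L^1(U)$, and its sum would be essentially unbounded in every neighborhood of $K$. This contradicts both (B) and (D).

\section{The geometry forced by the regularity of the solutions}

We begin with a local representation formula.

\begin{lemma}\label{green}
Let $U\subseteq\Omega$ be open, let $y\in U$ not be a trap, and let $0\le\psi\in C_0^\infty(U)$ be equal to $1$ near $y$. There are a smooth $V\ge0$ and a ball $B$ centered at $y$ such that $\psi=1$ and $V=0$ near $\overline B$, and $\MM=\psi\LL-V$ satisfies \eqref{barr}. Every non-negative distribution $u$ with $\LL u=0$ in $U$ coincides in $B$ with $R\sigma$, where $\sigma=V\zeta u$ is a non-negative measure vanishing near $\overline B$.
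\end{lemma}

\begin{proof}
Choose a smooth $g>0$ on $\T$ which near $y$ equals $1-N|x-y|^2$ if $A(y)\ne0$, and $1-N\,b(y)\cdot(x-y)$ if $A(y)=0$. For large $N$ we have $\LL g<-g$ near $y$. In the same way we find $g^*>0$ with $\LL^*g^*<-g^*$ near $y$. Then \eqref{barr} holds if $V\ge0$ is large enough outside a small neighborhood of $y$, and $V$ may vanish in a smaller one. Finally, $u$ is a measure and $\MM(\zeta u)=-\sigma$, so $\zeta u=R\sigma$.
\end{proof}

\subsection{Invariant submanifolds}
We say that $\LL$ satisfies (G) in an open set $W$ if
\begin{itemize}
\item[(G)] \emph{$W$ contains no non-empty embedded submanifold of dimension less than $n$ to which $X_1,\dots,X_n,Y$ are all tangent.}
\end{itemize}

\begin{lemma}\label{BG}
If $\LL$ has no traps in $W$ and satisfies {\rm(B)} in $W$, then it satisfies {\rm(G)} in $W$.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a submanifold and let $y\in S$. In a small neighborhood $U\Subset W$ of $y$ write $S=\{f_1=\dots=f_m=0\}$, with independent differentials, and put $\rho=\sum f_k^2$. We claim that
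\begin{equation}\label{rho}
|Y\rho|+|A\nabla\rho|+|\dv(A\nabla\rho)|\le C\rho\quad\text{in }U .
\end{equation}
By tangency, $Yf_k$ and $A\nabla f_k$ vanish on $S$. Hence $Y\rho=O(\rho)$, and $A\nabla f_k=\sum_lf_lZ_{kl}$ with smooth vector fields $Z_{kl}$. Thus $A\nabla\rho=2\sum_{k,l} f_kf_lZ_{kl}$. The matrix with entries
$$\nabla f_i\cdot A\nabla f_k=\sum_lf_l\,\nabla f_i\cdot Z_{kl}$$
is non-negative and vanishes on $S$, so it vanishes there to second order. Therefore $\nabla f_i\cdot Z_{kl}=0$ on $S$ for all $i,k,l$, and \eqref{rho} follows.

Take $\MM$ and $B$ from Lemma \ref{green}. The function $\tilde\rho=\zeta\rho+1-\zeta$ on $\T$ vanishes at $y$ and is positive outside $S$. By \eqref{rho}, $\MM^*\tilde\rho\le C\tilde\rho$. By \eqref{comp}, $T_t^*\tilde\rho(y)=0$ for all $t$. So the non-negative measure $u=R\delta_y$ satisfies $\int\tilde\rho\,du=0$, and it is carried by the Lebesgue null set $S$.

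Since $\LL u=-\delta_y$ in $B$, property (B) forces $u=0$ in $B\setminus\{y\}$. Thus $u=\theta\delta_y$ in $B$, and $\theta\,\LL^*\varphi(y)=-\varphi(y)$ for every test function $\varphi$. This is possible only if $y$ is a trap.
\end{proof}

We put $\PP^-(y,U):=\{x\in U: y\in\PP(x,U)\}$.

\begin{lemma}\label{kren}
Assume {\rm(G)} in $W$. Let $U\subseteq W$ be open and $y\in U$.
\begin{itemize}
\item[$(i)$] $\PP(y,U)$ and $\PP^-(y,U)$ have interior points.
\item[$(ii)$] If $x\in\inter\PP^-(y,U)$, then $y\in\inter\PP(x,U)$.
\item[$(iii)$] $U$ contains a ball in which $\LL^*-\lambda$ is hypoelliptic for every $\lambda\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We follow \cite{Kr}. Among the embedded submanifolds contained in $\PP(y,U)$, which include $\{y\}$, let $S$ have the largest dimension $d$. Suppose that $Z\in\{X_1,\dots,X_n,Y\}$ is not tangent to $S$ at $p$. Then $(t,x)\mapsto e^{tZ}x$ is an embedding near $(0,p)\in\R\times S$. Restricting it to small $t>0$ gives a submanifold of $\PP(y,U)$ of dimension $d+1$, which is impossible. So all the fields are tangent to $S$, and $d=n$ by (G). For $\PP^-$ replace $Y$ by $-Y$.

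$(ii)$ Let $O=\inter\PP^-(y,U)$ and, by $(i)$, take $z\in\inter\PP(x,O)$. A composition of flows steers $z$ to $y$ in $U$. It maps a neighborhood of $z$ onto a neighborhood of $y$, along propagation paths in $U$.

$(iii)$ On the open subset of $U$ where the rank of $A$ is largest, $A^{1/2}$ is smooth. Let $Z_1,\dots,Z_n$ be its columns. There we have
$$\LL^*=\sum_{k=1}^nZ_k^2+Z_0+c-\dv b,\qquad Z_0=\sum_{k=1}^n(\dv Z_k)Z_k-Y,$$
and $X_j$, $Y$ are combinations of $Z_0,\dots,Z_n$. Take a ball in which the Lie algebra generated by $Z_0,\dots,Z_n$ has its largest rank. By the Frobenius theorem and (G), this rank is $n$. This is the hypothesis of H\"ormander's hypoellipticity theorem \cite{Ho1}, in which the zero order term is arbitrary.
\end{proof}

\subsection{Traps}

\begin{lemma}\label{traps}
If $c=0$ and $\LL$ is hypoelliptic in $W$, the traps have no accumulation point in $W$.
\end{lemma}

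\begin{proof}
Fix a ball $B(y_0,2\varrho)\Subset W$, a function $0\le\psi\in C_0^\infty(W)$ equal to $1$ on it, and $\MM=\psi\LL$. Note that $\MM1=0$. Let $y_1\ne y_2$ be traps in $B(y_0,\varrho/2)$ and put $r=|y_1-y_2|/10$. We shall bound $r$ from below. Choose smooth functions $0\le V_i\le1$ with $V_i=0$ in $B(y_i,3r)$ and $V_i=1$ outside $B(y_i,4r)$. Then $V_1+V_2\ge1$.

\smallskip
\emph{Step 1. There is $h_i\in L^\infty(\T)$, smooth in $B(y_i,3r)$, such that $0\le h_i\le1$, $\MM h_i=V_ih_i$, and $h_i(p_i)=1$ at some $p_i\in\overline{B(y_i,2r)}$.}

We drop the index $i$. Take $0\le\chi\in C_0^\infty(B(y,r))$ with $\chi(y)=1$, and for $\eps>0$ put
$$v_\eps(t)=\int_0^te^{s(\MM-V-\eps\chi)}\chi\,ds .$$
This smooth function increases with $t$, vanishes at $t=0$, and solves $\partial_tv=(\MM-V-\eps\chi)v+\chi$. The constant $1/\eps$ is a supersolution, so $u_\eps=\lim_{t\to\infty}v_\eps(t)\le1/\eps$. By \eqref{pot},
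\begin{equation}\label{ueps}
(\MM-V)u_\eps=\eps\chi u_\eps-\chi .
\end{equation}
Let $N_\eps=\|u_\eps\|_{L^1(\T)}$. If $N_\eps$ were bounded along a sequence $\eps\to0$, a weak limit of $u_\eps$ would be a measure $\mu$ with $\LL\mu=-\chi$ near $y$. It would be smooth near $y$, and at the trap we would get $0=\LL\mu(y)=-1$. Hence $N_\eps\to\infty$.

Along a sequence, $u_\eps/N_\eps$ therefore converges weakly to a probability measure $\mu$ with $(\MM-V)\mu=0$, by \eqref{ueps}. In particular $\mu$ is smooth in $B(y,3r)$. In the shell $r<|x-y|<3r$ the functions $u_\eps/N_\eps$ agree a.e. with smooth solutions, which converge to $\mu$ locally uniformly by \eqref{est}. Let $s_\eps$ be their maximum on $\partial B(y,2r)$.

Since $v_\eps(t)$ is continuous and $v_\eps(t)\le u_\eps$, we have $v_\eps(t)\le N_\eps s_\eps$ on this sphere. Outside $B(y,2r)$ we have $\partial_tv_\eps=(\MM-V)v_\eps$, and the weak parabolic maximum principle gives the same bound there. Letting $t\to\infty$ and then $\eps\to0$, we find
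$$\mu\le\max_{\partial B(y,2r)}\mu\qquad\text{in }\T\setminus\overline{B(y,2r)} .$$
So $\mu$ is a non-zero bounded function whose essential supremum is attained in $\overline{B(y,2r)}$. We take $h=\mu/\|\mu\|_\infty$.

\smallskip
\emph{Step 2. $h_1+h_2\le1$.}

Put $e_i=e^{t(\MM-V_i)}1$ and $e_{12}=e^{t(\MM-V_1-V_2)}1$. By comparison, $e_{12}\le\min\{e_1,e_2,e^{-t}\}$. The function $E=1+e_{12}-e_1-e_2$ vanishes at $t=0$, and
$$(\partial_t-\MM)E=V_1(e_1-e_{12})+V_2(e_2-e_{12})\ge0 .$$
Thus $E\ge0$. Since $h_i=e^{t(\MM-V_i)}h_i\le e_i$, we get $h_1+h_2\le1+e^{-t}$ for every $t$.

\smallskip
\emph{Step 3.} As $\MM h_i\ge0$, the functions $e^{t\MM}h_i$ increase with $t$, and by Step 2 their sum is at most $1$. Hence $h=\lim_{t\to\infty}e^{t\MM}h_1$ satisfies $h_1\le h\le1-h_2$. It is invariant under $e^{t\MM}$, so $\LL h=0$ in $B(y_0,2\varrho)$. By \eqref{est}, its smooth representative satisfies $|\nabla h|\le C_0$ in $B(y_0,\varrho)$, with $C_0$ independent of $y_1,y_2$. Therefore $1=h(p_1)-h(p_2)\le14\,C_0r$.
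\end{proof}

\section{Weak and strong Harnack inequalities on propagation sets}

The next lemma is the weak Harnack inequality. Its only hypothesis is geometric.

\begin{lemma}\label{weak}
Let $W$ be an open subset of $\overline{\PP(x_0,\Omega)}$ in which {\rm(G)} holds. For every compact $K\subset W$ there is $C$ such that
$$\int_Ku\,dx\le C\,u(x_0)$$
for all continuous $u\ge0$ with $\LL u\le0$ in $\mathcal D'(\Omega)$.
\end{lemma}

\begin{proof}
It is enough to bound the integral over some neighborhood of each $y\in W$. Let $B\Subset W$ be a ball centered at $y$. By Lemma \ref{kren} $(i)$ and $(iii)$, there is a ball $O\subseteq\PP^-(y,B)$, not containing $x_0$, in which all the operators $\LL^*-\lambda$ are hypoelliptic. Since $O\subseteq\overline{\PP(x_0,\Omega)}$, some propagation path in $\Omega$ goes from $x_0$ to a point of $O$. Take $0\le\psi\in C_0^\infty(\Omega)$ equal to $1$ near this path and near $\overline B$. For large $\lambda$ put
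$$\nu=R_\lambda^*\delta_{x_0},\qquad\text{so that}\qquad\lambda\nu-\LL^*(\psi\nu)=\delta_{x_0}.$$
We have $(\psi\LL-\lambda)(\zeta u)\le-\lambda\zeta u$. By \eqref{comp}, $\lambda R_\lambda(\zeta u)\le\zeta u$, and both sides are continuous. Evaluating at $x_0$, we get
\begin{equation}\label{mean}
\lambda\int\zeta u\,d\nu\le u(x_0).
\end{equation}

In $O$ the measure $\nu$ is a smooth function, because $(\LL^*-\lambda)\nu=0$ there. It does not vanish identically in $O$, by the first part of Lemma \ref{pos}. Hence $\nu\ge f$ for some $0\le f\in C_0^\infty(O)$, $f\not\equiv0$. It follows that
$$\nu=R_{\lambda+1}^*(\delta_{x_0}+\nu)\ge R_{\lambda+1}^*f .$$
The right hand side is continuous. It is positive at $y$ by the second part of Lemma \ref{pos}, since $O\subseteq\PP^-(y,B)$. So near $y$ the measure $\nu$ dominates a positive multiple of Lebesgue measure, and \eqref{mean} concludes the proof.
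\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $W\subseteq\overline{\PP(x_0,\Omega)}$ be an open neighborhood of $K$ in which $\LL$ is hypoelliptic, and let $Z$ be the set of traps in $W$. If $c=0$, then $Z$ is discrete by Lemma \ref{traps}. If $K$ contains no traps, we shrink $W$ so that $Z=\emptyset$. By Lemmas \ref{BG} and \ref{weak},
\begin{equation}\label{L1}
\int_{K'}u\,dx\le C_{K'}\,u(x_0)
\end{equation}
for every compact $K'\subset W\setminus Z$.

Let $y\in Z$, and let $\overline{B(y,2r)}\subset W$ contain no other trap. By \eqref{est}, for $0<\eps<r$,
$$\sup_{B(y,r)}u\le C\int_{\eps\le|x-y|\le2r}u\,dx+C\eps^n\sup_{B(y,r)}u,$$
with $C$ independent of $u$ and $\eps$. We fix $\eps$ with $C\eps^n\le1/2$ and obtain $\sup_{B(y,r)}u\le C'u(x_0)$. Hence \eqref{L1} holds for every compact $K'\subset W$, and \eqref{est} gives the theorem.
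\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
There are no traps, so (G) holds by Lemma \ref{BG}. The field $Y$ is tangent to every submanifold to which the $X_j$ are tangent. So the proof of Lemma \ref{kren} $(i)$ shows that each orbit of $\{\pm X_1,\dots,\pm X_n\}$ has an interior point, and is therefore open. By connectedness, $\PP(x_0,\Omega)=\Omega$ for every $x_0$.

Theorem \ref{main} gives $\sup_Ku\le Cu(x_0)$. Applied with $|\alpha|=1$, it also gives $u\ge u(x_0)/2$ in a neighborhood of $x_0$ independent of $u$. Finitely many such neighborhoods cover $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Clearly (C) implies (B). That (B) implies (H) follows from Lemmas \ref{BG}, \ref{kren} $(i)$ and \ref{weak}, with $U$ in place of $\Omega$, together with \eqref{est0}.

Assume (H). Let $S$ be a submanifold to which all the fields are tangent, and let $x_0\in S$. Then $\PP(x_0,U)\subseteq S$ for a small neighborhood $U$ of $x_0$, so $\dim S=n$. Thus (G) holds. Let $(u_k)$ be a sequence as in (D) and let $y\in U$. By Lemma \ref{kren} $(i)$ and $(ii)$, there is $x_0$ with $\sup_ku_k(x_0)<\infty$ and $y\in\inter\PP(x_0,U)$. Applying (H) to $u_k-u_l$, $k\ge l$, we see that $(u_k)$ converges uniformly near $y$. This proves (D).

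Assume (D). Let $u\ge0$ be a distribution with $\LL u=0$ in $U$, and write $u=R\sigma$ in a ball $B$ centered at $y\in U$, as in Lemma \ref{green}. Let $B'$ be the concentric ball of half the radius. If $f\in C(\T)$ vanishes in $B$, then $R|f|$ is a non-negative solution in $B$. So \eqref{est0} gives
\begin{equation}\label{Rf}
\sup_{B'}|Rf|\le C\big\|R|f|\big\|_{L^1}\le C'\|f\|_{L^1}.
\end{equation}
We apply this to the mollifications $\sigma_\eps$ of $\sigma$. Since $R\sigma_\eps\to R\sigma$ weakly, $u$ is bounded in $B'$. As $y$ is arbitrary, $u\in L^\infty_{\rm loc}(U)$. But then $\sigma_\eps\to\sigma$ in $L^1$, and by \eqref{Rf} the continuous functions $R\sigma_\eps$ converge uniformly in $B'$. This proves (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Write $\PP=\PP(x_0,U)$ and let $F$ be its closure in $\R^n$. We first enlarge $U$ without changing $\PP$.

Let $\Sigma\subset O$ be a small open disc in a hyperplane $\{x_1=\text{const}\}$. Since $X_1x_1=a_{11}>0$, every trajectory of $X_1$ starting on $\Sigma$ leaves $U$. Moreover, the trajectories through $\Sigma$ fill an open subset of $\Omega$, on which the projection $\pi$ onto $\Sigma$ along $X_1$ is smooth. The irregular points of $\partial U$ are mapped by $\pi$ to a null subset of $\Sigma$. By Sard's theorem, so are the regular points at which $X_1$ is tangent to $\partial U$. Hence the trajectory from some $\xi\in\Sigma$ first meets $\partial U$ at a regular point $p$, and transversally.

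If $B\Subset\Omega$ is a small ball centered at $p$, every point of $B\cap U$ is joined to $\Sigma$ by a trajectory of $-X_1$ lying in $U$. Since $\Sigma\cap\PP=\emptyset$, we get $B\cap\PP=\emptyset$. A path in $U_1=U\cup B$ can leave $U$ only after entering $B\cap U$. Therefore $\PP(x_0,U_1)=\PP$.

Choose $0\le\phi\in C_0^\infty(\Omega)$ with $\{\phi>0\}=U_1$, and let
$$\MM=\phi^2\LL=\sum_j\partial_{x_j}\circ\phi^2X_j-2\sum_j(\partial_{x_j}\phi)\,\phi X_j+\phi^2Y .$$
The forward flows of $\pm\phi X_j$ and of $\phi^2Y$ map $\PP$, and hence $F$, into itself. Thus $\phi X_j\mathbf 1_F=0$ and $\phi^2Y\mathbf 1_F\ge0$ in the sense of distributions. It follows that $\MM(1-\mathbf 1_F)\le0$.

Take $f\in C_0^\infty(B\setminus\overline U)$ with $0\le f\le\min\{1,\phi^2\}$, positive at a point of the trajectory of $\xi$ just beyond $p$. Put $u=\int_0^\infty T_tf\,dt$. As in \cite{KP}, for suitable positive constants the function $w=N_1-N_2e^{N_3x_1}$ satisfies $w\ge0$ on $\supp\zeta$ and $\LL w\le-1$ in $U_1$. So $f\le-\MM(\zeta w)$, and $u\le\zeta w$. By \eqref{pot}, $\LL u=0$ in $U$. By Theorem \ref{char}, we may replace $u$ in $U$ by its continuous representative.

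Lemma \ref{pos} gives $u(\xi)\ge R_\lambda f(\xi)>0$. On the other hand $f\le1-\mathbf 1_F$, so by \eqref{comp} $u=0$ a.e. in $F$. Hence $u=0$ in $\inter\PP$. By Lemmas \ref{BG} and \ref{kren} $(i)$, applied to small neighborhoods of $x_0$, the point $x_0$ is in the closure of $\inter\PP$. Thus $u(x_0)=0$.
\end{proof}

\section{Examples}

\subsection{A Harnack inequality for a non-hypoelliptic operator}
We look for an operator of the form
\begin{equation}\label{opex}
\LL=\tfrac12\partial_{x_1}^2+\tfrac12\partial_{x_2}^2+\tfrac12a(t)\partial_{x_3}^2+\beta(x_1,t)\partial_{x_3}+\partial_t
\end{equation}
in $\Omega=\R^3\times\,]-\tau,\tau[$. As in the examples of Kusuoka and Stroock \cite{KS}, the coefficient $a$ will be too flat to smooth the solutions. The drift will spread the mass in the direction $x_3$, but essentially along a lattice, so that some high frequencies survive. This device was suggested by the use of the Aharonov--Bohm effect in \cite{CF}.

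\begin{theorem}\label{ex1}
There are $\tau>0$ and smooth functions $a\ge0$, $\beta$ such that the operator \eqref{opex} satisfies {\rm(B)}, {\rm(C)}, {\rm(D)} and {\rm(H)} in $\Omega$, and has a positive solution in $\Omega\cap\{x_2<1\}$ which is not $C^\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1. The coefficients.} Let $m$ run over the powers of $2$ starting from a large one, $m_0$. Put $\tau=2/m_0$ and $I_m=\{1/m\le|t|\le2/m\}$. Take $0\le\chi\in C_0^\infty(]\frac9{10},\frac{21}{10}[)$ equal to $1$ on $[1,2]$, and set
$$a(t)=\sum_m4^{-m}\chi(m|t|).$$
Then $a$ is smooth, $a\ge4^{-m}$ on $I_m$, and $a=4^{-m}$ on $[\frac5{4m},\frac7{4m}]$.

Let $H_m$ be the mollification, at scale $m^{-8}$, of the indicator function of $[0,\frac12m^{-4}]+m^{-4}\mathbb Z$. Fix $0\le\eta\in C_0^\infty(]-1,0[)$ with integral $1$. Divide $I_m$ into \emph{cells} $[(i-1)m^{-4},im^{-4}]$, $i\in\mathbb Z$. The \emph{type} of a cell is the number $j\in\{1,\dots,m\}$ congruent to $i$ modulo $m$. On a cell of type $j\ge\sqrt m$ we set
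$$\beta(x_1,t)=2^{-j}H_m(x_1)\,m^{24}\eta\big(m^{24}(t-im^{-4})\big),$$
and elsewhere $\beta=0$. On $I_m$ the derivatives of order $N$ of $\beta$ are $O(m^{24(N+1)}2^{-\sqrt m})$. So $\beta$ is smooth, with bounded derivatives.

Let $(\mathsf B^1,\mathsf B^2,\mathsf B^3)$ be a standard Brownian motion starting from $0$ at time $t$. For $s\ge t$ put
$$\Xi_{t,s}(x)=\Big(x_1+\mathsf B^1_s,\ x_2+\mathsf B^2_s,\ x_3+\int_t^s\beta(x_1+\mathsf B^1_r,r)\,dr+\int_t^s\sqrt{a(r)}\,d\mathsf B^3_r\Big),$$
and
$$P_{t,s}f(x)=\mathbb Ef(\Xi_{t,s}(x)),\qquad\Gamma f(x,t)=\int_t^\tau P_{t,s}\big(f(\cdot,s)\big)(x)\,ds .$$
If $f$ is smooth and bounded with all its derivatives, then $\Gamma f$ is smooth and $\LL\Gamma f=-f$, by the backward Kolmogorov equation. Each map $\Xi_{t,s}$ is a volume preserving bijection, so $P_{t,s}$ is a contraction of $L^1(\R^3)$ as well as of $L^\infty(\R^3)$.

Over a cell of type $j\ge\sqrt m$ the drift moves the third coordinate by $2^{-j}\xi$, with a random $\xi\in[0,1]$. Conditionally on the past at the beginning of the cell,
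\begin{equation}\label{coin}
\mathbb P(\xi=0)\ge\tfrac12-Cm^{-4},\qquad\mathbb P(\xi=1)\ge\tfrac12-Cm^{-4}.
\end{equation}
Indeed, at time $im^{-4}-m^{-24}$ the first coordinate is Gaussian with variance at least $m^{-4}/2$. By Poisson summation, its law modulo $m^{-4}$ is uniform up to a factor $1+O(e^{-m^4})$. So it is within $2m^{-8}$ of $\frac12m^{-4}\mathbb Z$ with probability $O(m^{-4})$. In the remaining time $m^{-24}$ it moves by more than $m^{-8}$ with probability $O(m^{-8})$.

\smallskip
\emph{Step 2. With $\delta=s-t>0$, we have}
\begin{equation}\label{ultra}
\|P_{t,s}\|_{L^1\to L^\infty}\le\exp(C\delta^{-1/2}).
\end{equation}
This norm is the supremum of the densities of the variables $\Xi_{t,s}(x)$. By the contraction properties, it is at most the corresponding norm for any subinterval of $[t,s]$. Some subinterval of length $\delta/8$ lies in a single $I_m$. So we may assume that $[t,s]\subset I_m$, and then $\delta\le1/m$.

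Suppose that $\delta\le m^{-2}$. Given $\mathsf B^1$ and $\mathsf B^2$, the third coordinate is Gaussian with variance at least $4^{-m}\delta$. The density is thus at most $2^m\delta^{-3/2}$, and \eqref{ultra} holds because $m\le\delta^{-1/2}$.

If $\delta>m^{-2}$, we replace $[t,s]$ by a subinterval made of $m+1$ consecutive cells of types $1,\dots,m,1$. Let $D_j=\sum_{\sqrt m\le l\le j}2^{-l}\xi_l$ be the displacement due to the drift in the first $j$ cells. There is no drift in the last cell.

Fix a half-open interval $J$ of length $2^{-m}$. Since $0\le D_m-D_j\le2^{-j}-2^{-m}$, the event $D_m\in J$ forces each $D_j$, $j\ge\sqrt m$, to lie in a fixed half-open interval of length $2^{-j}$. Given the past, at most one of the values $\xi_j=0$ and $\xi_j=1$ is compatible with this. By \eqref{coin},
\begin{equation}\label{conc}
\mathbb P(D_m\in J)\le\big(\tfrac12+Cm^{-4}\big)^{m-\sqrt m}\le C\,2^{\sqrt m-m}.
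\end{equation}
Given $\mathsf B^1$ on the first $m$ cells, the three final coordinates are independent Gaussians. The first two have variance at least $m^{-4}$. The third has mean $x_3+D_m$ and a fixed variance, at least $4^{-m}m^{-4}$. Let $G$ be the centered Gaussian density with this variance. The sum of the suprema of $G$ over a partition of $\R$ into intervals of length $2^{-m}$ is at most $2^m+2\sup G\le Cm^22^m$. Together with \eqref{conc}, this bounds the density by $Cm^62^{\sqrt m}$. As $m\le1/\delta$, \eqref{ultra} follows.

\smallskip
\emph{Step 3. For every $d>0$ and $0\le f\in C_0^\infty(\Omega)$,}
\begin{equation}\label{offd}
\Gamma f\le C_d\|f\|_{L^1}\quad\text{\emph{at distance at least $2d$ from }}\supp f .
\end{equation}
Since $a$ and $\beta$ are bounded, on a time interval of length at most $\delta$ the event $\sup_x|\Xi(x)-x|\ge d/2$ has probability at most $C_de^{-\kappa_d/\delta}$, with $\kappa_d>0$. Let $f_1,f_2\ge0$ be functions on $\R^3$ whose supports are at distance at least $d$, and let $r=(t+s)/2$. Every point is at distance at least $d/2$ from one of the two supports. We split the second integral below accordingly, estimating one factor in $L^1$ and the other in $L^\infty$ by \eqref{ultra}:
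$$\int f_1\,P_{t,s}f_2=\int P_{t,r}^*f_1\cdot P_{r,s}f_2\le C_d\,e^{C\delta^{-1/2}-\kappa_d/\delta}\,\|f_1\|_{L^1}\|f_2\|_{L^1}.$$
The exponential is bounded uniformly in $\delta$. Using this for $s-t<d$, and \eqref{ultra} for $s-t\ge d$, we get \eqref{offd}.

\smallskip
\emph{Step 4. Property {\rm(B)}.} Write a non-negative distributional solution as $u=R\sigma$ in a ball $B$, as in Lemma \ref{green}. Let $B'$ be the concentric ball of half the radius, $0\le\varphi\in C_0^\infty(B')$ and $w=\int_0^\theta T_s^*\varphi\,ds$. Then $w$ is smooth and $\LL^*(\psi w)\ge\MM^*w\ge-\varphi$. For smooth $f\ge0$ supported close to $\partial B$, \eqref{offd} gives
$$\int fw=-\int\Gamma f\cdot\LL^*(\psi w)\le\int\varphi\,\Gamma f\le C\|f\|_{L^1}\|\varphi\|_{L^1}.$$
Hence $w\le C\|\varphi\|_{L^1}$ on $\partial B$. Outside $\overline B$ we have $\MM^*w\ge0>\MM^*g^*$, so $w/g^*$ has no positive local maximum there. Thus $w\le C\|\varphi\|_{L^1}$ outside $B$, uniformly in $\theta$. Letting $\theta\to\infty$, we obtain
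$$\int\varphi\,du=\int R^*\varphi\,d\sigma\le C\sigma(\T)\|\varphi\|_{L^1}.$$
So $u$ is bounded in $B'$. This proves (B). There are no traps, so (C), (D) and (H) follow from Theorem \ref{char}.

\smallskip
\emph{Step 5. A non-smooth solution.} Let $0\le\vartheta\le1$ be smooth, with $\vartheta=0$ on $]-\infty,1]$ and $\vartheta=1$ on $[2,\infty[$. Let $\omega_m\ge0$ be smooth, with integral $1$ and support in the first half of the cell of $I_m$ that begins at $\frac3{2m}$. Put
$$u_m=\Gamma\big(e^{2\pi \mathrm i\,2^mx_3}\,\vartheta(x_2)\,\omega_m(t)\big).$$
Then $|u_m|\le1$, $\LL u_m=0$ for $x_2<1$, and $\partial_{x_3}u_m=2\pi \mathrm i\,2^mu_m$.

Start the process at $x=0$ at time $t_m=\frac5{4m}$, and let $s\in\supp\omega_m$. Let $D$ be the displacement due to the drift up to time $s$. It comes from at most $m^3$ complete cells. By \eqref{coin}, $D\in2^{-m}\mathbb Z$ with probability $1-O(1/m)$. By independence, and since $a=4^{-m}$ on $[t_m,s]$,
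$$u_m(0,t_m)=\int\omega_m(s)\,e^{-2\pi^2(s-t_m)}\;\mathbb E\,e^{2\pi \mathrm i\,2^mD}\;\mathbb E\,\vartheta(\mathsf B^2_s)\,ds .$$
As $s-t_m\ge\frac1{4m}$, the last expectation is at least $e^{-Cm}$. Hence $\operatorname{Re}u_m(0,t_m)\ge e^{-C'm}$. For a large fixed $N$ we get $|\partial_{x_3}^Nu_m(0,t_m)|\to\infty$ as $m\to\infty$. By the closed graph theorem, the bounded solutions in $\Omega\cap\{x_2<1\}$ cannot all be smooth. Adding a constant to a non-smooth real one makes it positive.
\end{proof}

\subsection{A hypoelliptic operator without Harnack inequality at its traps}
Write $x'=(x_1,x_2)$ and $r=|x'|$, and consider
\begin{equation}\label{opex2}
\LL=r^{12}\big(\partial_{x_1}^2+\partial_{x_2}^2\big)+r^4\partial_{x_3}-1\qquad\text{in }\ \Omega=\{r<1,\ |x_3|<1\}.
\end{equation}
The traps form the axis $r=0$. Away from it one can move freely in the horizontal directions, while $Yx_3=r^4>0$. So for $x_0=(\frac12,0,-\frac12)$ we have $\PP(x_0,\Omega)=\Omega\cap\{r>0,\ x_3\ge-\frac12\}$. The disc $K=\{r\le\frac12,\ x_3=0\}$ is interior to the closure of this set.

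\begin{theorem}\label{ex2}
The operator \eqref{opex2} is hypoelliptic in $\Omega$. There are non-negative solutions $u_\eps$ in $\Omega$ such that $\sup_Ku_\eps\ge1$ and $u_\eps(x_0)\to0$ as $\eps\to0$.
\end{theorem}

\begin{proof}
The symbol $p$ of $\LL$ satisfies $|p|\approx1+r^{12}|\xi'|^2+r^4|\xi_3|\gtrsim1+r^6|\xi|$ in $\Omega$. By \cite{Ho2}, a differential operator with $|p|\ge1$ is hypoelliptic if, for $|\xi|\ge1$ and all $\alpha,\gamma$,
$$|\partial_x^\gamma\partial_\xi^\alpha p|\le C_{\alpha\gamma}|p|\,|\xi|^{\delta|\gamma|-\rho|\alpha|},\qquad\text{where }0\le\delta<\rho\le1 .$$
We check this with $\rho=\frac12$ and $\delta=\frac14$. Let $j=|\gamma|$. For $\alpha=0$ we have $r^{12-j}|\xi'|^2\lesssim|p||\xi|^{j/6}$ and $r^{4-j}|\xi_3|\lesssim|p||\xi|^{j/4}$. For $\alpha\ne0$ the terms to be estimated are $r^{12-j}|\xi'|$ and $r^{4-j}$ if $|\alpha|=1$, and $r^{12-j}$ if $|\alpha|=2$. Only non-negative powers of $r$ occur. For $j\le6$, $j\le1$ and $j\le6$ respectively, the bounds follow from $r^6|\xi'|\lesssim|p|^{1/2}$ and $r^3\lesssim|p|^{1/2}|\xi|^{-1/2}$. For larger $j$ they follow from $r\le1\le|p|$.

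Regard $\LL$ as an operator on $\R^3$. Take $0\le\psi\le1$ with compact support in $\{r<2\}$ and equal to $1$ on $\{r\le1,\ |x_3|\le2\}$. Let $\MM=\psi(\LL+1)-1$. Since $\MM1=-1$, its Green operator $R$ acts on $C(\T)$.

Let $\phi(x')=\exp\big(4-\frac1{(r-1)(2-r)}\big)$ for $1<r<2$, and $\phi=0$ otherwise. Then $\max\phi=1$ and $\Delta\phi\ge-C\phi$. Let $0\le\omega\in C_0^\infty(]-1,2[)$ be non-decreasing on $]-1,1]$, with $\omega(0)=1$. Put
$$v=\phi(x'/\eps)\,\omega(x_3)\exp(2\eps^{-4}x_3),\qquad f=\max\{-\LL v,0\},\qquad u_\eps=Rf .$$
For $x_3\le1$ and small $\eps$ we have $\LL v\ge(-C\eps^{10}+2-1)v\ge0$. So $f=0$ in $\Omega$, and $u_\eps$ is a non-negative solution there. Moreover $u_\eps\ge R(-\MM v)=v$, whence $\sup_Ku_\eps\ge1$.

Let $w=\exp\big(\kappa(r^2+\eps^2)^{-5/2}\big)$. For $r\le2$ we have $r^{12}\Delta w\le C(\kappa+\kappa^2)w\le w/2$, if $\kappa>0$ is small independently of $\eps$. Thus $\MM(\zeta w)\le-\frac12\zeta w$, and $R(\zeta w)\le2\zeta w$. On the support of $f$ we have $r\le2\eps$, so $w\ge\exp(\kappa'\eps^{-5})$ with $\kappa'>0$, while $f\le\exp(C\eps^{-4})$. Therefore
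$$u_\eps(x_0)\le2\exp\big(C\eps^{-4}-\kappa'\eps^{-5}\big)\,w(x_0),$$
which tends to $0$ because $w(x_0)\le e^{32\kappa}$.
\end{proof}

\end{document}
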